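\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true]{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Bloch}{\mathscr{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Spectra of Hausdorff matrices on BMOA and the Bloch space]
{Spectra of Hausdorff matrices on BMOA and the Bloch space: a direct proof}
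\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Galanopoulos, Mahillo,
Oliva-Maza and Siskakis on the spectrum, essential spectrum and index of
Hausdorff matrices on BMOA and the Bloch space. One argument covers both
spaces, and it uses neither duality nor spectral mapping theorems.
\end{abstract}

\maketitle

\section{Introduction}

A finite Borel measure $\mu$ on $(0,1]$ gives rise to the Hausdorff matrix
$\Ha_\mu=(c_{n,k})$, which vanishes above the diagonal and has
\[
  c_{n,k}=\binom nk\int_{(0,1]}t^k(1-t)^{n-k}\,d\mu(t),\qquad 0\le k\le n.
\]
These matrices come from summability theory \cite[Chapter XI]{Hardy}. Their
spectra on sequence spaces were studied by Rhoades \cite{Rhoades} and Leibowitz
\cite{Leibowitz}.

Applied to Taylor coefficients, $\Ha_\mu$ becomes an operator on $Hol(\D)$, the
analytic functions on the unit disc, and
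\begin{equation}\label{eq:integral}
  \Ha_\mu f(z)=\int_{(0,1]}\frac{f(\Phi_t(z))}{1-(1-t)z}\,d\mu(t),
  \qquad \Phi_t(z)=\frac{tz}{1-(1-t)z};
\end{equation}
see \cite{GS,GP}. Indeed, for $f(z)=z^k$ this is the binomial series, and one
may sum over $k$ because $\Phi_t(|z|)\le|z|$. Boundedness on BMOA and on the
Bloch space $\Bloch$ was settled by Galanopoulos and Papadimitrakis \cite{GP}.

\begin{theoremA}
For positive $\mu$, the operator $\Ha_\mu$ is bounded on BMOA, or on $\Bloch$,
exactly when $\int_{(0,1]}t^{-1}\,d\mu(t)<\infty$.
\end{theoremA}

Galanopoulos, Mahillo, Oliva-Maza and Siskakis \cite{GMOS} recently found the
spectrum $\sigma(\Ha_\mu)$ on these two spaces. They also found the essential
spectrum $\sigma_{ess}(\Ha_\mu)$, the set of $\lambda$ for which
$\lambda I-\Ha_\mu$ is not Fredholm. Their proof adapts the method of Abadias
and Oliva-Maza \cite{AO}. It passes to the preduals $H^1$ and $A^1$, analyses a
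semigroup generator once on Hardy spaces and once on Dirichlet spaces, and then
applies the spectral mapping theorems for the spectrum and the essential
spectrum of sectorial operators.

The aim of this article is a simpler proof, carried out on BMOA and $\Bloch$
themselves. A change of variable turns $\Ha_\mu$ into an average of dilations
of the half-plane $\Real w>-1$, and the problem reduces to the equation
$wF'-aF=G$. On the smaller half-plane $\Real w>0$, which is invariant under all
dilations, this equation is solved by one more average of dilations. The
solution continues to the larger half-plane if and only if $G$ satisfies one
linear condition. The main observation is that the continuation then differs
from its own translate $F(w+2)$ by a \emph{bounded} function. Thus the only
estimate required is a pointwise one, and it is the same for both spaces.

Several ingredients are borrowed. The change of variable is the classical
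diagonalization of Hausdorff matrices \cite[Chapter XI]{Hardy}; compare the
treatment of the Ces\`aro operator in \cite{Siskakis}. Resolvents of
Ces\`aro-type operators were studied through first-order differential equations
in \cite{Persson,AP,AO}. Lemma~\ref{lem:E}(i) is a standard fact
\cite[Section 3.3]{Haase}. The factorization in Lemma~\ref{lem:fredholm} and
the use of a jump of the index in Lemma~\ref{lem:essential} follow \cite{GMOS}.
All of these steps are proved below.

To state the result, write $\C_+=\{\zeta:\Real\zeta>0\}$ and
$S_\omega=\{\zeta\ne0:|\arg\zeta|<\omega\}$. When $t^{-1}$ is $\mu$-integrable,
the Mellin transform
\[
  \MM\mu(\zeta)=\int_{(0,1]}t^{\zeta-1}\,d\mu(t),\qquad\Real\zeta\ge0,
\]
is continuous, and it is analytic on $\C_+$. A function $m$ belongs to the
extended Dunford--Riesz class $\EE$ if it continues to a bounded analytic
function on $S_\omega$ for some $\omega\in(\pi/2,\pi)$, and there are
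$m(0),m(\infty)\in\C$ and $\varepsilon>0$ such that, within $S_\omega$,
\[
  m(\zeta)=m(0)+O(|\zeta|^{\varepsilon})\quad(\zeta\to0),\qquad
  m(\zeta)=m(\infty)+O(|\zeta|^{-\varepsilon})\quad(\zeta\to\infty).
\]
The following statement combines Theorems 1.1 and 1.2 of \cite{GMOS}.

\begin{theorem}\label{th:main}
Let $X$ be BMOA or $\Bloch$. Suppose that $\mu$ is a finite positive Borel
measure on $(0,1]$ with $\int_{(0,1]}t^{-1}\,d\mu(t)<\infty$ and
$\MM\mu\in\EE$. Then, on $X$,
\begin{align*}
  \sigma(\Ha_\mu)&=\{\MM\mu(\zeta):\Real\zeta\ge0\}\cup\{\mu(\{1\})\},\\
  \sigma_{ess}(\Ha_\mu)&=\{\MM\mu(\zeta):\Real\zeta=0\}\cup\{\mu(\{1\})\}.
\end{align*}
If $\lambda\notin\sigma_{ess}(\Ha_\mu)$, then $\lambda I-\Ha_\mu$ has trivial
kernel and
\[
  \codim\ran(\lambda I-\Ha_\mu)
  =\sum_{\substack{\Real\zeta>0\\ \MM\mu(\zeta)=\lambda}}
  \ord_\zeta(\MM\mu-\lambda)<\infty,
\]
where $\ord_\zeta$ is the multiplicity of the zero at $\zeta$.
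\end{theorem}

If one also quotes a classical theorem of Paley and Wiener, the same proof
dispenses with positivity and with the continuation of $\MM\mu$ to a sector.
For the spectrum on $\ell^p$, a result of this kind is due to Leibowitz
\cite{Leibowitz}.

\begin{theorem}\label{th:ac}
The conclusions of Theorem~\ref{th:main} hold for every complex Borel measure
$\mu$ on $(0,1]$ that is absolutely continuous on $(0,1)$ and satisfies
$\int_{(0,1]}t^{-1}\,d|\mu|(t)<\infty$.
\end{theorem}

Section~\ref{sec:prelim} moves the problem to a half-plane, and
Section~\ref{sec:main} completes the proof of Theorem~\ref{th:main}. The last
two sections are a supplement: Section~\ref{sec:ac} proves
Theorem~\ref{th:ac}, and Section~\ref{sec:example} applies it to a measure with
$\MM\mu\notin\EE$.

\section{Preliminaries}\label{sec:prelim}

From Fredholm theory we need only the following facts about bounded operators
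on a Banach space \cite[Section IV.5]{Kato}. A range of finite codimension is
closed, the Fredholm operators form an open set, and the index
$\dim\ker T-\codim\ran T$ is locally constant on that set.

\subsection{BMOA and Bloch functions on a half-plane}

For $h\in Hol(\D)$, put
\[
  q(h)=\norm{h-h(0)}_{H^2}\quad\text{if }X=\mathrm{BMOA},\qquad
  q(h)=|h'(0)|\quad\text{if }X=\Bloch.
\]
In both cases $q(h)\ge|h'(0)|$, and the usual norm of $X$ is
\[
  \norm f_X=|f(0)|+\sup_{p\in\D}q(f\circ\varphi_p),\qquad
  \varphi_p(z)=\frac{p-z}{1-\bar pz}.
\]
For a function $F$ analytic on a domain $\Omega$, define
\[
  [F]_\Omega=\sup\{q(F\circ\varphi):\varphi\colon\D\to\Omega\text{ analytic}\}.
\]
Every analytic self-map of $\D$ has the form $\varphi_p\circ\psi$, where
$\psi$ is a self-map fixing $0$. Moreover, $q(h\circ\psi)\le q(h)$ by
Littlewood's subordination theorem \cite[Theorem 1.7]{Duren} or by the Schwarz
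lemma. Hence $\norm f_X=|f(0)|+[f]_\D$.

The definition gives at once
\begin{equation}\label{eq:basic}
  [F]_\Omega\le2\sup_\Omega|F|,\qquad
  [F\circ\varphi]_{\Omega'}\le[F]_\Omega
  \quad\text{for analytic }\varphi\colon\Omega'\to\Omega.
\end{equation}
By Minkowski's inequality for $q$, if $\nu$ is a complex measure of total
variation $\norm\nu$, then
\begin{equation}\label{eq:average}
  \Bigl[\int F_t\,d\nu(t)\Bigr]_\Omega\le\norm\nu\,\sup_t\,[F_t]_\Omega,
\end{equation}
provided that $\sup_E|F_t|$ is $|\nu|$-integrable for each compact
$E\subset\Omega$. Finally, the choice $\varphi(z)=w+(\Real w-c)z$ shows that
\begin{equation}\label{eq:bloch}
  |F'(w)|\le\frac{[F]_\Omega}{\Real w-c}
  \qquad\text{on }\Omega=\{w:\Real w>c\}.
\end{equation}

The map $w=2z/(1-z)$ takes $\D$ conformally onto $\Pi=\{w:\Real w>-1\}$. By
\eqref{eq:basic}, it identifies $\{g\in X:g(0)=0\}$ isometrically with the
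Banach space
\[
  Y=\{F\in Hol(\Pi):F(0)=0,\ \norm F_Y:=[F]_\Pi<\infty\}.
\]

\begin{lemma}\label{lem:J}
The formula $Jf(w)=zf(z)$, where $z=w/(w+2)$, defines an isomorphism of $X$
onto $Y$.
\end{lemma}

\begin{proof}
By the closed graph theorem, this amounts to the familiar fact that
$f\in Hol(\D)$ lies in $X$ if and only if $zf$ does. Since $X\subseteq\Bloch$,
either assumption gives $f(p)=O\bigl(\log\frac2{1-|p|}\bigr)$. For $\Bloch$,
the equivalence now follows from $(zf)'=zf'+f$. For BMOA, it follows from
\[
  (zf)\circ\varphi_p-pf(p)
  =\varphi_p\cdot\bigl(f\circ\varphi_p-f(p)\bigr)+f(p)(\varphi_p-p),
\]
because $\varphi_p$ is inner and $\norm{\varphi_p-p}_{H^2}^2=1-|p|^2$.
\end{proof}

\subsection{Averages of dilations}

Suppose that $m(\zeta)=\int_{(0,1]}t^\zeta\,d\nu(t)$ on $\C_+$, where $\nu$ is
a complex measure. We say that $\nu$ \emph{represents} $m$, and we put
\[
  T_mF(w)=\int_{(0,1]}F(tw)\,d\nu(t),\qquad F\in Y,\ w\in\Pi.
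\]
By \eqref{eq:basic} and \eqref{eq:average}, $T_m$ is bounded on $Y$, with
$\norm{T_m}\le\norm\nu$. On Taylor series at the origin it acts by
\begin{equation}\label{eq:diagonal}
  T_m\colon\ \sum_{n\ge1}f_nw^n\longmapsto\sum_{n\ge1}m(n)f_nw^n.
\end{equation}
Thus $T_m$ depends only on $m$, the map $m\mapsto T_m$ is linear and
multiplicative, and $T_1=I$.

In the variable $w$, the map $\Phi_t$ is the dilation $w\mapsto tw$. Also,
\eqref{eq:integral} can be written as
$z\Ha_\mu f(z)=\int\Phi_t(z)f(\Phi_t(z))\,t^{-1}d\mu(t)$. When
$t^{-1}d\mu(t)$ is a finite measure, it represents $\MM\mu$. In that case
$\Ha_\mu$ is therefore bounded on $X$, and
\begin{equation}\label{eq:similar}
  J\Ha_\mu J^{-1}=T_{\MM\mu}.
\end{equation}

\subsection{The extended Dunford--Riesz class}

Let $K=\overline{\C_+}\cup\{\infty\}$, a compact subset of the Riemann sphere
with boundary $\partial K=i\R\cup\{\infty\}$. The class $\EE$ is an algebra of
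functions continuous on $K$, and it contains
\[
  b_a(\zeta)=\frac{\zeta-a}{\zeta+1}=1-\frac{a+1}{\zeta+1},\qquad a\in\C.
\]

\begin{lemma}\label{lem:E}
Let $m\in\EE$.
\begin{enumerate}[(i)]
\item Some complex measure represents $m$, so that $T_m$ is defined.
\item If $m(a)=0$, where $\Real a\ge0$ and $a\ne0$, then $m/b_a\in\EE$.
\item If $m$ has no zero in $K$, then $1/m\in\EE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_\omega$ be a sector for $m$ as in the definition of $\EE$.

(i) The functions $1$ and $1/(\zeta+1)$ are represented by $\delta_1$ and $dt$.
After subtracting a combination of them, we may assume that $m(0)=m(\infty)=0$.
Fix $\theta\in(\pi/2,\omega)$. For $\zeta\in\C_+$, Cauchy's formula and
Fubini's theorem give
\[
  m(\zeta)=\frac1{2\pi i}\int_{\partial S_\theta}\frac{m(u)}{u-\zeta}\,du
  =\int_0^1t^\zeta k(t)\,dt,\qquad
  k(t)=-\frac1{2\pi i}\int_{\partial S_\theta}m(u)t^{-u-1}\,du.
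\]
Fubini's theorem applies, and $k\in L^1(0,1)$, because
\[
  \int_{\partial S_\theta}\int_0^1|m(u)t^{-u-1}|\,dt\,|du|
  =\frac1{|\cos\theta|}\int_{\partial S_\theta}|m(u)|\frac{|du|}{|u|}<\infty.
\]

(ii) The point $a$ lies in $S_\omega$, so the singularity of $m/b_a$ there is
removable. The function $1/b_a$ is analytic on the rest of the sphere, including
$0$ and $\infty$.

(iii) Within $S_\omega$, the function $|m|$ is bounded below near $0$ and near
$\infty$. By compactness, it is also bounded below on a neighbourhood of the
rest of $K$. Hence it is bounded below on $S_{\omega'}$ for some
$\omega'\in(\pi/2,\omega)$, and $1/m$ satisfies the defining estimates there.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We begin by solving the equation
\begin{equation}\label{eq:ode}
  wF'(w)-aF(w)=G(w)
\end{equation}
in $Y$. This describes the operators $T_{b_a}$, and the theorem then follows by
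factorization. The first lemma says that the seminorm of a solution need only
be checked on $\C_+$.

\begin{lemma}\label{lem:translate}
Let $a\in\C$ and $G\in Y$, and let $F\in Hol(\Pi)$ satisfy \eqref{eq:ode}. If
$[F]_{\C_+}<\infty$, then $[F]_\Pi<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $[F(\cdot+2)]_\Pi\le[F]_{\C_+}$, and so it suffices to
show that $F(w)-F(w+2)$ is bounded on $\Pi$. The constants below may depend on
$a$, $F$ and $G$, but not on $w\in\Pi$ or $s\in(0,2]$.

By \eqref{eq:bloch}, $F'$ and $G'$ are bounded on $\{u:\Real u\ge1\}$, and
$|G'(w+s)|\le\norm G_Y/s$. Integrating these bounds, we get
\[
  |F(w+2)|\lesssim1+|w|,\qquad |G(w+s)|\lesssim1+|w|+\log(2/s).
\]
Using \eqref{eq:ode} for $|u|>1/2$ and the continuity of $F'$ for $|u|\le1/2$,
we also have
\[
  |F'(u)|\lesssim\frac{1+|F(u)|+|G(u)|}{1+|u|},\qquad u\in\Pi.
\]
Take $u=w+s$ and note that $1+|w|\le3(1+|u|)$. It follows that the function
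$D(s)=F(w+s)-F(w+2)$ satisfies
\[
  |D'(s)|\le C\bigl(|D(s)|+1+\log(2/s)\bigr),\qquad D(2)=0,
\]
with $C$ independent of $w$. Hence $|D(s)|\le4C+C\int_s^2|D(r)|\,dr$ on
$[0,2]$, and Gronwall's inequality gives $|D(0)|\le4Ce^{2C}$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $\Real a>0$. There is a nonzero bounded linear functional $\ell$ on $Y$
such that, for $G\in Y$, equation \eqref{eq:ode} has a solution $F\in Y$ if and
only if $\ell(G)=0$. This solution is unique.
\end{lemma}

\begin{proof}
By \eqref{eq:bloch}, $G(tw)=O(\log t)$ as $t\to\infty$, locally uniformly for
$w\in\C_+$. Thus
\[
  F_G(w)=-\int_1^\infty G(tw)\,t^{-a-1}\,dt
\]
is analytic on $\C_+$, and $[F_G]_{\C_+}\le\norm G_Y/\Real a$ by
\eqref{eq:basic} and \eqref{eq:average}. For $x>0$ we have
$F_G(x)=-x^a\int_x^\infty G(u)u^{-a-1}\,du$. Hence $F_G$ satisfies
\eqref{eq:ode} on the positive axis, and therefore on $\C_+$.

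The general solution on $\C_+$ is $F_G+cw^a$, and $[w^a]_{\C_+}=\infty$ by
\eqref{eq:bloch}. A solution in $Y$ must therefore extend $F_G$, which proves
uniqueness. Conversely, suppose that $F_G$ has an analytic extension $F$ to
$\Pi$. Then $F$ satisfies \eqref{eq:ode} on $\Pi$, so $F(0)=-G(0)/a=0$, and
$F\in Y$ by Lemma~\ref{lem:translate}.

It remains to decide when $F_G$ extends. Fix an integer $n>\Real a$. For
$x\ge0$, apply \eqref{eq:bloch} and Cauchy's estimate to $G'$ on the disc with
centre $x$ and radius $(1+x)/2$. This gives
$|G^{(n)}(x)|\le C_n\norm G_Y(1+x)^{-n}$, so
\[
  \ell(G)=\int_0^\infty G^{(n)}(x)\,x^{n-a-1}\,dx
\]
is a bounded functional on $Y$. Differentiating $F_G$ under the integral sign
and writing $-\int_1^\infty=\int_0^1-\int_0^\infty$, we find
\[
  F_G^{(n)}(x)=\int_0^1G^{(n)}(tx)\,t^{n-a-1}\,dt-\ell(G)\,x^{a-n},\qquad x>0.
\]
The integral on the right is an analytic function of $x$ on all of $\Pi$,
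whereas $x^{a-n}$ is unbounded as $x\to0^+$. Hence $F_G^{(n)}$ extends
analytically to $\Pi$ if and only if $\ell(G)=0$. The same is then true of
$F_G$, since $\Pi$ is simply connected.

Finally, for $G(w)=w/(w+2)\in Y$, Euler's beta integral gives
\[
  \ell(G)=(-1)^{n+1}2^{-a}\,\Gamma(n-a)\Gamma(a+1)\ne0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fredholm}
Suppose that $m\in\EE$ has no zero on $\partial K$. Then the number $N$ of its
zeros in $\C_+$, counted with multiplicity, is finite, and $T_m$ is injective
with closed range of codimension $N$.
\end{lemma}

\begin{proof}
First let $m=b_a$ with $\Real a>0$, and put $R=T_{1/(\zeta+1)}$. We compare
Taylor coefficients by means of \eqref{eq:diagonal}. If $H\in Y$ and
$T_{b_a}H=G$, then $F=RH\in Y$ solves \eqref{eq:ode}. Conversely, if $F,G\in Y$
satisfy \eqref{eq:ode}, then $H=G+(a+1)F=(wF)'$ lies in $Y$ and $T_{b_a}H=G$.
Since $R$ is injective, Lemma~\ref{lem:ode} shows that $T_{b_a}$ is injective
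with range $\ker\ell$.

In general, the zeros of $m$ cannot accumulate in the compact set $K$, so we
may list them as $a_1,\dots,a_N\in\C_+$. By Lemma~\ref{lem:E}(ii) and (iii),
$m=g\,b_{a_1}\cdots b_{a_N}$ with $g,1/g\in\EE$. Therefore
\[
  T_m=T_g\,T_{b_{a_1}}\cdots T_{b_{a_N}}.
\]
The first factor has the inverse $T_{1/g}$, and each of the other $N$ factors
is injective with closed range of codimension one.
\end{proof}

\begin{lemma}\label{lem:essential}
If $m\in\EE$, then $m(\partial K)\subseteq\sigma_{ess}(T_m)$.
\end{lemma}

\begin{proof}
The operator $T_{b_a}=I-(a+1)T_{1/(\zeta+1)}$ depends continuously on $a$. By
Lemma~\ref{lem:fredholm}, it has index $-1$ for $\Real a>0$ and index $0$ for
$\Real a<0$. Thus it is not Fredholm for $a\in i\R$.

Let $a\in i\R\setminus\{0\}$. By Lemma~\ref{lem:E}(ii), $m-m(a)=g\,b_a$ with
$g\in\EE$, so
\[
  T_m-m(a)I=T_gT_{b_a}=T_{b_a}T_g.
\]
The kernel of this operator contains $\ker T_{b_a}$, and its range is contained
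in $\ran T_{b_a}$. Hence it is not Fredholm either, that is,
$m(a)\in\sigma_{ess}(T_m)$. Being closed, $\sigma_{ess}(T_m)$ also contains
$m(0)$ and $m(\infty)$.
\end{proof}

To finish, let $m=\MM\mu$. Dominated convergence gives
$m(\infty)=\lim_{x\to+\infty}m(x)=\mu(\{1\})$. By \eqref{eq:similar},
$\lambda I-\Ha_\mu$ is similar to $T_{\lambda-m}$. If
$\lambda\in m(\partial K)$, this operator is not Fredholm, by
Lemma~\ref{lem:essential}. If $\lambda\notin m(\partial K)$, then by
Lemma~\ref{lem:fredholm} it is injective and Fredholm, and the codimension of
its range is the number of zeros of $m-\lambda$ in $\C_+$. In particular, it is
invertible exactly when $\lambda\notin m(K)$. Thus
$\sigma(\Ha_\mu)=m(K)$ and $\sigma_{ess}(\Ha_\mu)=m(\partial K)$, and
Theorem~\ref{th:main} is proved.\qed

\section{Proof of Theorem \ref{th:ac}}\label{sec:ac}

Let $\WW$ be the class of functions
\[
  m(\zeta)=c+\int_0^1t^\zeta k(t)\,dt,\qquad\Real\zeta\ge0,
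\]
with $c\in\C$ and $k\in L^1(0,1)$, and set $m(\infty)=c$. The hypothesis says
that $\MM\mu\in\WW$, with $c=\mu(\{1\})$. By the last paragraph of
Section~\ref{sec:main}, it is enough to prove Lemmas~\ref{lem:fredholm} and
\ref{lem:essential} for $m\in\WW$.

Approximate $k$ in $L^1(0,1)$ by polynomials. This produces rational functions
$m_j\in\EE$ such that $m_j\to m$ uniformly on $K$ and $T_{m_j}\to T_m$ in norm.
In particular, $m$ is continuous on $K$. For $a\in\partial K$, the operator
$T_m-m(a)I$ is the limit of the non-Fredholm operators $T_{m_j}-m_j(a)I$, so it
is not Fredholm. This extends Lemma~\ref{lem:essential}.

The proof of Lemma~\ref{lem:fredholm} carries over once we have the analogues
of Lemma~\ref{lem:E}(ii), for $\Real a>0$, and of Lemma~\ref{lem:E}(iii). If
$\Real a>0$ and $m(a)=0$, then Fubini's theorem gives
\[
  \frac{m(\zeta)}{\zeta-a}=\int_0^1\frac{t^\zeta-t^a}{\zeta-a}\,k(t)\,dt
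  =\int_0^1s^\zeta k_a(s)\,ds,\qquad
  k_a(s)=-s^{-a-1}\int_0^st^ak(t)\,dt,
\]
with $\norm{k_a}_1\le\norm k_1/\Real a$. Hence
$m/b_a=m+(a+1)m/(\zeta-a)\in\WW$.

For the analogue of (iii), we use the Paley--Wiener theorem \cite{PW}; see also
\cite[Chapter 2, Theorem 4.1]{GLS}. Writing $\mathcal L$ for the Laplace
transform, it states that if $v\in L^1(0,\infty)$ and $1+\mathcal Lv$ has no
zero in $\overline{\C_+}$, then $(1+\mathcal Lv)^{-1}=1-\mathcal Lr$ for some
$r\in L^1(0,\infty)$. If $m\in\WW$ has no zero in $K$, then $c\ne0$, and after
the substitution $t=e^{-s}$ the theorem applies to $m/c$. It gives
$1/m\in\WW$.\qed

\section{An example: truncated Ces\`aro operators}\label{sec:example}

Let $0<r<1$, and let $\mu_r$ be Lebesgue measure on $(r,1)$. Then
\[
  \MM\mu_r(\zeta)=\frac{1-r^\zeta}{\zeta},\qquad\MM\mu_r(0)=\log\frac1r.
\]
This entire function is unbounded on every sector $S_\omega$ with
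$\omega>\pi/2$, so it does not belong to $\EE$. Theorem~\ref{th:ac} still
applies, and on both spaces it gives
\[
  \sigma(\Ha_{\mu_r})=\Bigl\{\frac{1-r^\zeta}\zeta:\Real\zeta\ge0\Bigr\}\cup\{0\},
  \qquad
  \sigma_{ess}(\Ha_{\mu_r})=\Bigl\{\frac{1-r^{\zeta}}{\zeta}:\Real\zeta=0\Bigr\}\cup\{0\}.
\]

\end{document}
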